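# Cluster-additive functions and infinite descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel has shown that the cluster-additive functions on $\mathbb Z\mathbb A_n$ are non-negative linear combinations of cluster-hammock functions. We prove this by a short descent which uses only the mesh relations and the symmetry $h_x(y)=h_y(x)$. No modules, categories or cluster algebras are needed. The same argument works for all Dynkin types.

*2020 Mathematics Subject Classification.* Primary: 16G70. Secondary: 13F60, 16G20.

&nbsp;

Let $\Delta$ be a quiver of type $\mathbb A_n,\mathbb D_n,\mathbb E_6,\mathbb E_7$ or $\mathbb E_8$, and let $\Gamma=\mathbb Z\Delta$ be the associated stable translation quiver, with translation $\tau$. For an integer $a$, put $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$; for vectors and functions, this notation is applied entrywise. Following Ringel [R], we call $f\colon\Gamma_0\to\mathbb Z$ *cluster-additive* if
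$$f(z)+f(\tau z)=\sum_{y\to z}f(y)^+\qquad\text{for all } z\in\Gamma_0 .$$
The *cluster-hammock function* $h_x$ is the cluster-additive function which has the value $-1$ at $x$ and vanishes on the rest of a slice through $x$.

The main result of [R], Theorem 4, says that for $\Delta$ of type $\mathbb A_n$, *every cluster-additive function is a non-negative linear combination of cluster-hammock functions.* Its proof rests on three rectangle rules and a wing lemma. The corresponding assertion for the other types was conjectured in [R] and proved by Guo [Gu]. Guo attaches a rigid object of the cluster category to the values of $f$ on a slice, and then appeals to Ringel's results on tilting sets and cluster-tilted algebras. Cao, de St. Germain and Lu [CSL] gave a proof for all Cartan matrices of finite type, based on Fock–Goncharov duality.

Here we keep Ringel's plan: if $f(x)<0$, subtract $h_x$ and continue. The difficulty is to show that $f(y)\ge h_x(y)$ on the hammock of $x$. Our observation is that *if this inequality fails for $(f,x,y)$, then it also fails for $(f-h_x,y,x)$*, and this yields a descent (section 3). We subtract only inside one fundamental domain, so that the periodicity of $f$ need not be established beforehand.

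Sections 1 to 4 contain the complete proof for $\mathbb A_n$ and use no outside result. The type of $\Delta$ enters only through assertion (2), which describes the classical hammocks. Section 5 verifies (2) for the remaining types.

## 1. Preliminaries.

Let $1,\dots,n$ be the vertices of $\Delta$, let $A$ be the adjacency matrix of the underlying tree, and let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. Choose $\varepsilon(i)\in\{0,1\}$ so that neighbours get different values. We draw $\Gamma$ in the usual way. Its vertices are the pairs $(i,t)$ with $t\equiv\varepsilon(i)\pmod 2$, there is an arrow $(i,t)\to(j,t+1)$ whenever $i,j$ are neighbours, and $\tau(i,t)=(i,t-2)$. We say that $(i,t)$ lies in *column* $t$.

For a function $f$, let $f_t\in\mathbb Z^n$ be the vector with entries $f(i,t)$, where we put $f(i,t)=0$ if $(i,t)$ is not a vertex. Then $f$ is cluster-additive if and only if
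$$f_{t-1}+f_{t+1}=Af_t^+ \tag{$*$}$$
for all $t$. Two consecutive columns form a slice, and a solution of $(*)$ is determined by its values there, which may be chosen freely. For $x=(i,s)$, the function $h_x$ is the solution with $-e_i$ in column $s$ and $0$ in column $s+1$. By $(*)$, it also vanishes in column $s-1$.

A *strip* consists of finitely many consecutive columns. All of them except the first and the last are called *inner*. A function is *cluster-additive on the strip* if $(*)$ holds for every inner column $t$. Subtracting two such equations, we get:

**(1)** *If $f,h$ are cluster-additive on a strip and $(f-h)^+=f^+-h^+$ on the inner columns, then $f-h$ is cluster-additive on the strip.*

## 2. Cluster-hammock functions.

Define matrices $H_d$ by
$$H_0=-I,\qquad H_1=0,\qquad H_{d+1}=AH_d-H_{d-1}.$$
In particular, $H_2=I$. Being polynomials in $A$, these matrices are symmetric and commute with $A$. The next assertion is classical. It expresses the shape of the hammocks displayed by Gabriel [G]; see also [ES] for these Chebyshev polynomials in $A$.

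**(2)** *There is an integer $p\ge4$ such that $H_d$ has non-negative entries for $0<d<p$, that $H_{p-1}=0$, and that $P=H_{p-2}$ is a permutation matrix. Consequently, $H_p=-P$.*

Proof for $\mathbb A_n$, with $p=n+3$: Number the vertices along the path. Define $e_j$ for all $j\in\mathbb Z$ by the rules $e_{-j}=-e_j$ and $e_{n+1+j}=-e_{n+1-j}$. Then $Ae_j=e_{j-1}+e_{j+1}$ for all $j$, so by induction
$$H_de_i=e_{i-d+2}+e_{i-d+4}+\dots+e_{i+d-2}\qquad(d-1\text{ summands}).$$
Let $1\le d\le n+2$. A summand with index outside $1,\dots,n$ is zero or cancels against its mirror image. What remains is the sum of the $e_j$ with
$$j\equiv i+d\pmod 2,\qquad 1+|i+1-d|\le j\le n-|n+2-i-d|.$$
This sum is $e_{n+1-i}$ for $d=n+1$, and it is empty for $d=n+2$. $\square$

As long as the values are non-negative, $(*)$ is the linear recursion which defines the $H_d$. Thus (2) gives:

**(3)** *Let $x=(i,s)$ and $y=(j,t)$, with $d=|s-t|\le p$. Then $h_x(y)$ is the $(j,i)$-entry of $H_d$. In particular, $h_x(y)=h_y(x)$.*

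**Example.** Here is $h_x$ for $\mathbb A_4$ and $x=(2,0)$, in the columns $0,\dots,p=7$:
$$\begin{array}{rrrrrrrr}
 &0& &1& &0& &0\\
-1& &1& &1& &0& \\
 &0& &1& &1& &-1\\
0& &0& &1& &0&
\end{array}$$

**(4)** *We have $(h_x)_{t+p}=P(h_x)_t$ for all $t$.*

Proof: Both sides solve $(*)$, since $P$ commutes with $A$ and with $v\mapsto v^+$. For $x=(i,s)$, they agree at $t=s-1$ and $t=s$, by (3). $\square$

**(5)** *A non-negative function $g$ which is cluster-additive on a strip with $p$ columns is zero on this strip.*

Proof: Say the columns are $0,\dots,p-1$. The recursion is linear here, so $g_t=H_{t+1}g_1-H_tg_0$. Hence $g_{p-2}=-Pg_0$ and $g_{p-1}=-Pg_1$. Non-negativity forces $g_0=g_1=0$. $\square$

## 3. The descent.

**Lemma.** *Let $f$ be cluster-additive on a strip with at most $p$ columns, and let $x,y$ be vertices of the strip. If $f(x)<0$ and $h_x(y)>0$, then $f(y)\ge h_x(y)$.*

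Proof: Suppose there is a counterexample $(f,x,y)$. Take one for which the distance $d$ between the columns of $x$ and $y$ is minimal; by (3), we have $d\ge2$. We may assume that these are the two outer columns of the strip. Among all such counterexamples, choose one for which
$$\|f\|=\sum_{z\text{ inner}}f(z)^+$$
is minimal. Put $g=f-h_x$.

Let $z$ be an inner vertex. Then $h_x(z)\ge0$ by (2) and (3). If $h_x(z)>0$, then $f(z)\ge h_x(z)$ by the minimality of $d$. Therefore
$$g(z)^+=f(z)^+-h_x(z),$$
and (1) shows that $g$ is cluster-additive on the strip. Moreover,
$$g(y)=f(y)-h_x(y)<0,\qquad g(x)=f(x)+1\le0<h_x(y)=h_y(x).$$
Thus $(g,y,x)$ is again a counterexample.

If $d=2$, then $y=\tau^{\pm1}x$, since $H_2=I$. Now $(*)$ gives $g(x)+g(y)\ge0$, which is impossible. If $d>2$, then one of the vertices $\tau^{\pm1}x$ is inner, and $h_x$ has the value $1$ there. Hence $\|g\|<\|f\|$, contrary to our choice. $\square$

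## 4. The decomposition.

**Theorem.** *Every cluster-additive function $f$ on $\mathbb Z\Delta$ is a non-negative linear combination of cluster-hammock functions. More precisely, if $W$ is any strip with $p$ columns, then*
$$f=\sum_{x\in W}f(x)^-h_x .$$

Proof: For $x\in W$, the only negative value of $h_x$ on $W$ is $h_x(x)=-1$. Let $g$ be cluster-additive on $W$, with $g(x)<0$. Subtracting $h_x$ from $g$ raises the value at $x$ by $1$. By the Lemma, all other values on $W$ which change are positive and remain non-negative. Thus $(g-h_x)^+=g^+-h_x^+$ on $W$, and $g-h_x$ is cluster-additive on $W$ by (1).

Start with $g=f$ and repeat this step until no negative value is left on $W$. Then $h_x$ has been subtracted exactly $n_x=f(x)^-$ times, and the remainder vanishes on $W$ by (5). So we have
$$f=\sum_{x\in W}n_xh_x\qquad\text{and}\qquad f^+=\sum_{x\in W}n_xh_x^+\qquad\text{on }W.$$

Now consider $k=\sum_{x\in W}n_xh_x$ on all of $\Gamma$. The equality $k^+=\sum n_xh_x^+$ holds on $p$ consecutive columns, hence everywhere by (4). Adding the equations $(*)$ for the $h_x$, with coefficients $n_x$, we see that $k$ is cluster-additive. Since $f$ and $k$ agree on two consecutive columns, $f=k$. $\square$

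## 5. The remaining Dynkin diagrams.

It remains to prove (2) for $\mathbb D_n$ and $\mathbb E_6,\mathbb E_7,\mathbb E_8$. We regard $\mathbb Z^n$ as the root lattice, with simple roots $e_j$. The $j$-th simple reflection replaces the coordinate $v_j$ of a vector $v$ by $(Av)_j-v_j$ and fixes the other coordinates.

Fix $i$. Let $\sigma$ be the product of the commuting simple reflections at the vertices $j$ with $\varepsilon(j)=\varepsilon(i)$, and let $\sigma'$ be the product of the others. Put $w_d=\cdots\sigma\sigma'\sigma$, with $d$ factors. We use one standard fact ([B], Chapter V, §6, Exercise 2; see also [FZ], Lemma 2.1): *if $\ell$ is the Coxeter number, then this expression for $w_\ell$, written out in simple reflections, is a reduced expression for the longest element of the Weyl group.*

The vector $H_de_i$ is supported on the vertices $j$ with $\varepsilon(j)\equiv\varepsilon(i)+d\pmod 2$. Hence the recursion for the $H_d$ gives
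$$H_de_i+H_{d+1}e_i=-w_de_i ,$$
and the two summands on the left have disjoint supports. For $1\le d\le\ell$, the element $w_d$ has a reduced expression ending in the $i$-th simple reflection, so $-w_de_i$ is a positive root. Thus $H_1,\dots,H_{\ell+1}$ are non-negative.

Next, $-w_\ell e_i=e_{i^*}$ for a permutation $i\mapsto i^*$. So one of $H_\ell e_i$ and $H_{\ell+1}e_i$ is $e_{i^*}$, and the other is zero. If $H_\ell e_i=0$, then $H_{\ell-1}e_i=-e_{i^*}$, which has just been excluded. Therefore $H_\ell e_i=e_{i^*}$ and $H_{\ell+1}e_i=0$. This proves (2), with $p=\ell+2$. $\square$

## 6. Final Remarks.

**1.** The Theorem and (4) show that $f_{t+p}=Pf_t$ for every cluster-additive $f$. This is the invariance under the shift $F$ considered in [R]. Also, the Lemma shows that $h_x(y)=0$ whenever $x\ne y$ both occur with positive coefficient in the decomposition. Restricted to a slice, the decomposition is therefore a cluster expansion in the sense of Fomin and Zelevinsky ([FZ], Theorem 3.11). Their theorem on the existence of such expansions has not been used.

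**2.** The proof also covers the valued Dynkin diagrams treated in [CSL]. Take $A=2I-C$, where $C$ is any indecomposable Cartan matrix of finite type. Section 5 applies without change. The matrices $H_d$ need no longer be symmetric. But $DA$ is symmetric for some positive diagonal matrix $D$, and then so is every $DH_d$. In the range of (3), it follows that $h_x(y)>0$ if and only if $h_y(x)>0$, and this is all the symmetry that the descent requires.

## References.

[B] N. Bourbaki: Groupes et algèbres de Lie, Chapitres 4, 5 et 6. Hermann, Paris (1968).

[CSL] P. Cao, A. de St. Germain, J.-H. Lu: Tropical friezes and cluster-additive functions via Fock–Goncharov duality and a conjecture of Ringel. arXiv:2311.17712.

[ES] K. Erdmann, S. Schroll: Chebyshev polynomials on symmetric matrices. arXiv:1010.3873.

[FZ] S. Fomin, A. Zelevinsky: $Y$-systems and generalized associahedra. Ann. of Math. 158 (2003), 977–1018.

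[G] P. Gabriel: Auslander–Reiten sequences and representation-finite algebras. In: Representation Theory I, Springer LNM 831 (1980), 1–71.

[Gu] L. Guo: On tropical friezes associated with Dynkin diagrams. Int. Math. Res. Not. (2013), 4243–4284. arXiv:1201.1805.

[R] C. M. Ringel: Cluster-additive functions on stable translation quivers. J. Algebraic Combin. 36 (2012), 475–500. arXiv:1105.1529.
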